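\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Nm}{\mathrm N}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
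\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{Eisenstein congruences and Steinberg symbols of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a totally real field $F$ and a prime $p\ge 5$ unramified in it, we decide whether the Eisenstein series of parallel weight $2$ and level one is congruent modulo $p$ to a cuspidal eigenform. In odd degree, it is not enough that $p$ divide $\zeta_F(-1)$. The missing invariant is the Pfaffian of the Steinberg symbols of the units of $F$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Our aim is to determine the primes modulo which the Eisenstein series of parallel weight $2$ and level one, over a totally real field $F$ of degree $n$, is congruent to a cuspidal eigenform. The constant term of this series is $2^{-n}\zeta_F(-1)$. Ramanujan's congruence and Mazur's theorem on Eisenstein primes \cite{Maz} both suggest that the answer is the set of primes dividing $\zeta_F(-1)$.

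Two methods have been used to produce such congruences for Hilbert modular forms:
\begin{enumerate}
\item Fretwell--Roberts \cite{FR} lift an Eisenstein series which is cuspidal modulo $p$ to a cusp form in characteristic zero. Their theorem concerns parallel weights $k\ge 3$.
\item Martin \cite{Mar} and Martin--Wakatsuki \cite{MaW} treat weight $2$ using the mass formula of a totally definite quaternion algebra unramified outside the level. In level one, such an algebra exists only if $n$ is even.
\end{enumerate}

Neither method reaches weight $2$ and level one when $n$ is odd. The modularity theorems of Skinner--Wiles \cite{SW} and Dotto--Thorne \cite{DT} do not decide this case either, because they start from a $p$-adic Galois representation whose existence is the point at issue.

We settle this case for all $p\ge 5$ unramified in $F$, and for all $p>2n+1$. The expected answer turns out to be wrong. The correct one involves the group $K_2(\cO_F)$ together with the symbols of units in it, and not just its order.

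\subsection{The criterion}

\begin{void}
\label{void-setup}
Throughout the article, $p$ is a prime satisfying:
\begin{equation}
\label{eq-hyp}
p-1>2e_v\quad\text{for every place $v\mid p$ of $F$,}
\end{equation}
where $e_v$ is the ramification index. A finite place $v\nmid p$ is called \emph{admissible} if $\Nm v\not\equiv\pm1 \bmod p$.

Let $S$ be a finite set of admissible places, the main case being $S=\emptyset$. By a \emph{newform of level $S$}, we mean a cuspidal Hilbert newform $f$ of parallel weight $2$, trivial central character, and conductor $\prod_{v\in S}v$. We view its Hecke eigenvalues in $\overline\Z_p$ via a fixed embedding. We call $f$ \emph{Eisenstein} if $a_\ell(f)\equiv 1+\Nm\ell$ modulo the maximal ideal, for almost all primes $\ell$ of $F$.
\end{void}

\begin{void}
Write $\cO_S$ for the ring of $S$-integers and $h_S$ for its class number. Set:
$$
K:=K_2(\cO_F)\otimes\Z_p,\qquad U_S:=\cO_S^\times\otimes\F_p.
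$$
By a theorem of Wiles \cite[Theorem 1.5]{Wi}, the order $m$ of $K$ is the $p$-part of $\zeta_F(-1)$. The space $U_S$ has dimension $n-1+|S|$.

Since $S$ consists of admissible places, $K$ is also $K_2(\cO_S)\otimes\Z_p$. The Steinberg symbol thus defines a pairing:
\begin{equation}
\label{eq-pairing}
\langle-,-\rangle:U_S\times U_S\rightarrow K/p.
\end{equation}
It is alternating, because $\{u,u\}=\{u,-1\}$ is killed by $2$.
\end{void}

\begin{thmx}
\label{thmx-main}
An Eisenstein newform of level $S$ exists if and only if $p$ divides $\zeta_F(-1)$ and at least one of the following holds:
\begin{enumerate}
\item $p$ divides $h_S$;
\item $K$ is not cyclic;
\item the pairing \eqref{eq-pairing} has a nonzero radical.
\end{enumerate}
\end{thmx}

\begin{void}
If $n+|S|$ is even, then $U_S$ has odd dimension, so (2) or (3) always holds. This is why the extra condition is invisible to the mass formula.

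Suppose instead that $n$ is odd, $S=\emptyset$, $p\nmid h_S$, and $K/p\cong\F_p$. Let $u_1,\dots,u_{n-1}$ be fundamental units. Theorem \ref{thmx-main} says that the congruence exists precisely when:
$$
\mathrm{Pf}\big(\langle u_i,u_j\rangle\big)_{1\le i,j\le n-1}=0\quad\text{in }\F_p.
$$
\end{void}

\begin{rem}
The closest precedent that I know is a theorem of Ribet over $\Q$, written up by Yoo \cite[\S2]{Yoo}. Let $q_1\equiv1$ and $q_2\not\equiv0,1 \bmod p$ be primes. Then there is an Eisenstein newform of level $q_1q_2$ with $a_{q_1}=a_{q_2}=1$ if and only if $q_2$ is a $p$th power modulo $q_1$. This condition is the vanishing modulo $p$ of a tame symbol of $\{q_1,q_2\}$. In our situation, all local symbols are trivial on $K$, so the obstruction is global.

We do not treat places with $\Nm v\equiv\pm1$ in the level, nor the finitely many $p$ violating \eqref{eq-hyp}. We also do not compute the index of the Eisenstein ideal when it is proper.
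\end{rem}

\subsection{Consequences}

\begin{void}\emph{A missing congruence.}
For the cubic field of discriminant $473$, there holds $\zeta_F(-1)=-5/3$, but there is no newform of level one. Theorem \ref{thmx-main} converts this fact into a statement in $K$-theory: the $5$-part of $K_2(\cO_F)$ is generated by the symbol of two explicit units (Corollary \ref{cor-473}).

On the other hand, if $F$ is Galois over $\Q$ of degree prime to $p$, then the divisibility of $\zeta_F(-1)$ by $p$ does suffice in level one (Corollary \ref{cor-galois}).
\end{void}

\begin{void}\emph{Level raising.}
An Eisenstein newform satisfies the usual level raising congruence at every prime $q\nmid p$ outside its level. Nevertheless, level raising can fail most of the time. For instance, suppose that $F$ is real quadratic of class number prime to $p$ and that $K$ is cyclic and nonzero. Then an Eisenstein newform of level one exists, but one of level $q$ exists only for a proportion $1/p$ of the admissible primes $q$ (Corollary \ref{cor-raising}).
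\end{void}

\subsection{Outline of the proof}

\begin{void}\emph{Necessity.}
Following Ribet \cite{Ri1}, an Eisenstein newform gives two extension classes between the trivial and the cyclotomic characters. One is a linear form $y$ on $K$. The other is a unit $\kappa$, if $p\nmid h_S$. We prove in \S\ref{sec-families} that $y\langle\kappa,-\rangle=0$.

The principle that Eisenstein congruences force cup products to vanish is found in the work of Sharifi \cite{Sh} and Wake--Wang-Erickson \cite{WWE1} \cite{WWE2}. We need it in compactly supported cohomology.
\end{void}

\begin{void}\emph{Sufficiency.}
The main case is that of odd $n+|S|$, where newforms of level $S$ live on a Shimura curve $X$. Suppose that none is Eisenstein. Then the Hodge class of $X$ is divisible by $m$ in a canonical way, up to a factor prime to $p$. For an auxiliary prime $q$, this produces an $F$-rational point of order $m$ on the Jacobian of the curve of level $\Gamma_0(q)$. It generates the Eisenstein part of the component group at $q$, so it plays the role of the cuspidal divisor in \cite{Maz}, although the curve has no cusps.

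From this point we extract an $(S\cup\{q\})$-unit, of valuation $1$ modulo $p$ at $q$, which is orthogonal to $U_S$. This step is a variation on Mazur's principle \cite{Ri2} \cite{Ja}, combined with the Fitting ideal argument of Mazur--Wiles \cite{MzW}. It is carried out in \S\ref{sec-quaternion}. Finally, Chebotarev's theorem in a Heisenberg extension shows that such elements exist for all $q$ only if $K$ is cyclic and \eqref{eq-pairing} is perfect.
\end{void}

\section{Symbols}
\label{sec-symbols}

In this section, we express the pairing \eqref{eq-pairing} by cochains. We then study how an element of its radical pairs with a varying prime. No modular forms are involved.

\begin{void}
Write $\chi$ for the $p$-adic cyclotomic character of the absolute Galois group $G_F$, and $\omega$ for its reduction. For a finite place $v$, let $I_v\subset G_v$ be the local inertia and Galois groups. Frobenius elements are arithmetic.

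By \eqref{eq-hyp}, the group $\omega(I_v)$ has order $>2$ for each $v\mid p$. In particular, $p\ge5$ and $[F(\mu_p):F]>2$.

Put $\Sigma:=S\cup\{v\mid p\}$, so $\omega$ is nontrivial on $G_v$ for every $v\in\Sigma$. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$ and the real places.
\end{void}

\subsection{Duality}

\begin{void}
For a finite set $T$ of finite places, let $\Sel_T\subset F^\times\otimes\F_p$ be the common kernel of the valuations $\ord_v$ modulo $p$, for $v\notin T$. Kummer theory identifies $\Sel_\Sigma$ with $H^1(G_\Sigma,\F_p(1))$. The quotient $\Sel_S/U_S$ is the $p$-torsion of $\Cl(\cO_S)$, so:
\begin{equation}
\label{eq-selmer-units}
\Sel_S=U_S\quad\text{if }p\nmid h_S.
\end{equation}

The integers $\Nm v-1$, for $v\in\Sigma$, are prime to $p$. The localization sequence therefore gives $K=K_2(\cO_\Sigma)\otimes\Z_p$. By Tate \cite{Ta}, see also \cite{So}, there are isomorphisms:
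\begin{equation}
\label{eq-tate}
K/p^j\cong H^2(G_\Sigma,\Z/p^j(2)),
\end{equation}
carrying symbols to cup products. They are compatible with enlarging $S$.
\end{void}

\begin{void}
Let $M$ be a finite $G_\Sigma$-module of $p$-power order. Its compactly supported cohomology $H_c^i(M)$ is computed by the complex:
$$
C^i(G_\Sigma,M)\oplus\bigoplus_{v\in\Sigma}C^{i-1}(G_v,M),\qquad
\partial(x,(x_v))=(\partial x,(x|_{G_v}-\partial x_v)).
$$
The real places are omitted as $p$ is odd. Global cochains act on the right by $(x,(x_v))\cup w=(x\cup w,(x_v\cup w))$.

There is a trace map on $H^3_c(\Z/p^j(1))$, sending $(0,(x_v))$ to $\sum_v\inv_v(x_v)$. Poitou--Tate duality \cite[\S5.4]{Nek} asserts that cup product and trace put $H^i_c(M)$ in perfect duality with $H^{3-i}(G_\Sigma,M^*(1))$, where $M^*$ is the Pontryagin dual.
\end{void}

\begin{void}
\label{void-represent}
Combining duality with \eqref{eq-tate}, we find an isomorphism, functorial in the finite abelian $p$-group $A$:
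\begin{equation}
\label{eq-dual-K}
H^1_c(A(-1))\cong\Hom(K,A).
\end{equation}
Thus a homomorphism $y:K\to A$ is \emph{represented} by a pair $(\beta,(t_v))$, where $\beta$ is a $1$-cocycle of $G_\Sigma$ in $A(-1)$ and the elements $t_v\in A$ satisfy:
$$
\beta(g)=(\chi(g)^{-1}-1)t_v,\quad g\in G_v,\ v\in\Sigma.
$$
The class of $\beta$ determines $y$, because $H^0(G_v,A(-1))=0$ for $v\in\Sigma$.

If $A$ is a vector space over a finite extension $k$ of $\F_p$, we extend $y$ linearly to $K\otimes k=H^2(G_\Sigma,k(2))$.
\end{void}

\begin{lem}
\label{lem-reciprocity}
Let $y_1,\dots,y_s:K\to k$ be represented by $(\beta_i,(t_{i,v}))$, and let $\kappa_1,\dots,\kappa_s$ be $1$-cocycles of $G_\Sigma$ in $k(1)$. Suppose that $\alpha:G_\Sigma\to k$ is a cochain with $\partial\alpha=\sum_i\beta_i\cup\kappa_i$. Then:
$$
\gamma_v:=\Big(\sum_it_{i,v}\kappa_i-\alpha\Big)\Big|_{G_v}
$$
is a homomorphism for each $v\in\Sigma$, and for every $x\in\Sel_\Sigma$ there holds:
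\begin{equation}
\label{eq-reciprocity}
\sum_iy_i(\kappa_i\cup x)=\sum_{v\in\Sigma}\inv_v(\gamma_v\cup x).
\end{equation}
\end{lem}
\begin{proof}
The cocycle $\sum_i(\beta_i,(t_{i,v}))\cup\kappa_i$ equals $\partial(\alpha,0)+(0,(\gamma_v))$. Hence $(0,(\gamma_v))$ is a cocycle in the same class. We take its cup product with $x$ and apply the trace.
\end{proof}

\begin{rem}
\label{rem-unramified}
If $\gamma_v$ is unramified, its contribution to \eqref{eq-reciprocity} is $\gamma_v(\mathrm{Frob}_v)\ord_v(x)$ up to a universal sign, by local class field theory.
\end{rem}

\subsection{Adding a prime}

\begin{void}
\label{void-z}
Assume $p\nmid h_S$. The pairing \eqref{eq-pairing} defines a linear map:
\begin{equation}
\label{eq-contraction}
\Hom(K,\F_p)\otimes U_S\rightarrow\Hom(U_S,\F_p),\quad y\otimes u\mapsto y\langle u,-\rangle.
\end{equation}
Suppose that $z=\sum_{i=1}^sy_i\otimes u_i$ is a nonzero element of its kernel. We choose this expression so that the $y_i$, as well as the $u_i$, are linearly independent.

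For an admissible prime $q\notin S$, there exists $x\in U_{S\cup\{q\}}$ with $\ord_q(x)=1$ in $\F_p$. It is unique modulo $U_S$, by \eqref{eq-selmer-units}. Hence the following element is well defined:
$$
z(q):=\sum_iy_i\langle u_i,x\rangle\in\F_p.
$$
\end{void}

\begin{prop}
\label{prop-chebotarev}
Let $F'/F$ be a finite abelian extension of degree prime to $p$, unramified at all finite places. The admissible primes which split completely in $F'$ have positive density, and $z(q)$ is equidistributed in $\F_p$ as $q$ ranges over them.
\end{prop}
\begin{proof}
Let $\Omega\subset G_\Sigma$ be the set of elements $\varphi$ fixing $F'$ with $\omega(\varphi)\ne\pm1$. It is open, closed, and stable under conjugation. It is nonempty since it meets the inertia groups above $p$. This proves the first assertion.

Represent $y_i$ by $(\beta_i,(t_{i,v}))$ and $u_i$ by a cocycle $\kappa_i$. The class of $\sum_i(\beta_i,(t_{i,v}))\cup\kappa_i$ in $H^2_c(\F_p)$ is a linear form on $\Sel_\Sigma$. It vanishes on $U_S=\Sel_S$, so it is a linear combination of the $\ord_v$ for $v\mid p$. By duality and Remark \ref{rem-unramified}, it is the class of some $(0,(\gamma_v))$, with $\gamma_v$ unramified for $v\mid p$ and zero for $v\in S$. In other words, there is a cochain $\alpha$ as in Lemma \ref{lem-reciprocity} giving rise to these $\gamma_v$. Explicitly, it satisfies:
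\begin{equation}
\label{eq-heisenberg}
\alpha(gh)=\alpha(g)+\alpha(h)-\omega(g)\sum_i\beta_i(g)\kappa_i(h).
\end{equation}
Define a locally constant function on $\Omega$:
$$
\gamma(\varphi):=\frac{\sum_i\beta_i(\varphi)\kappa_i(\varphi)}{\omega(\varphi)^{-1}-1}-\alpha(\varphi).
$$

Suppose that $\varphi\in\Omega$ is a Frobenius element at $q\notin\Sigma$. Inflate all cochains to $G_{\Sigma\cup\{q\}}$ and set $t_{i,q}:=\beta_i(\varphi)/(\omega(\varphi)^{-1}-1)$. The pair $(\beta_i,(t_{i,v}))$ so enlarged still represents $y_i$. Indeed, when it is paired with a class inflated from $G_\Sigma$, the extra local term is the invariant of an unramified $2$-cocycle, which is zero. We now apply Lemma \ref{lem-reciprocity} to $\Sigma\cup\{q\}$ and the element $x$ of \S\ref{void-z}. Only the place $q$ contributes, and we obtain:
$$
z(q)=\pm\gamma(\varphi),
$$
with a universal sign. Since Frobenius elements are dense, $\gamma$ is a class function. By Chebotarev's theorem, it remains to prove that its fibers have equal measure.

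Let $H\subset G_\Sigma$ be the subgroup fixing $F'(\mu_p)$. Its index is prime to $p$, so restriction to $H$ is injective on cohomology. Thus the homomorphisms $\beta_i|_H$ are linearly independent, and so are the $\kappa_i|_H$. These two families transform under conjugation by the distinct characters $\omega^{-1}$ and $\omega$. Together, they therefore define a surjection $H\to\F_p^{2s}$.

Choose $g,h\in H$ with $\beta_1(g)=1$ and $\kappa_1(h)=1$, all other coordinates of $g$ and $h$ being zero. Define $\nu\in H$ by $gh=\nu hg$. All $\beta_i$ and $\kappa_i$ vanish at $\nu$, and \eqref{eq-heisenberg} gives $\alpha(\nu)=-1$. It follows that $\gamma(\nu\varphi)=\gamma(\varphi)+1$ for every $\varphi\in\Omega$. Hence translation by $\nu$ permutes the fibers of $\gamma$ cyclically.
\end{proof}

\section{Eisenstein families}
\label{sec-families}

This section proves an orthogonality relation between the two extension classes attached to an Eisenstein newform (Proposition \ref{prop-family}). The ``only if'' part of Theorem \ref{thmx-main} follows immediately. For the converse, we need the relation for several newforms at once, so we work over a coefficient ring which need not be a domain.

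\subsection{Galois representations}

\begin{void}
To a newform $f$ of level $S$ is attached an irreducible representation $\rho_f:G_\Sigma\to\GL_2(\overline\Q_p)$ of determinant $\chi$, with $\tr\rho_f(\mathrm{Frob}_\ell)=a_\ell(f)$ for $\ell\notin\Sigma$. We use its following local properties:
\begin{enumerate}
\item for $v\in S$, the restriction to $G_v$ is a ramified extension of $\eta_v$ by $\eta_v\chi$, where $\eta_v$ is unramified and $\eta_v^2=1$, see \cite{Ca2} \cite{Tay};
\item for $v\mid p$, the restriction to $G_v$ is crystalline with Hodge--Tate weights $0$ and $1$, see \cite{Sk}.
\end{enumerate}

Any stable lattice in a crystalline representation with these weights is the Tate module of a $p$-divisible group over the valuation ring $\cO_v$ \cite{Br}. Moreover, since $e_v<p-1$, a finite flat commutative group scheme of $p$-power order over $\cO_v$ is determined by its generic fiber \cite[\S3.3]{Ray}.

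The form $f$ is Eisenstein if and only if the semisimplified reduction of $\rho_f$ is $1\oplus\omega$.
\end{void}

\begin{lem}
\label{lem-ordinary}
Let $f$ be an Eisenstein newform of level $S$, and let $v\in\Sigma$. Then $\rho_f|_{G_v}$ has an unramified quotient character with trivial reduction. This character is trivial if $v\in S$.
\end{lem}
\begin{proof}
For $v\in S$, the reduction of $\eta_v$ is $1$ or $\omega$. The second case would imply $\Nm v\equiv\pm1$, so $\eta_v=1$.

For $v\mid p$, let $\cO$ be a coefficient ring for $\rho_f$, with uniformizer $\varpi$, and let $\mathcal G$ be the $p$-divisible group of a stable $\cO$-lattice. The composition factors of the generic fiber of $\mathcal G[\varpi]$ are $\Z/p$ and $\mu_p$, in equal number. The same then holds over $\cO_v$. Hence the \'etale quotient of $\mathcal G$ has rank one over $\cO$ and trivial residual Galois action.
\end{proof}

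\subsection{The orthogonality relation}

\begin{defn}
\label{defn-family}
An \emph{Eisenstein family} of level $S$ consists of a reduced, local, finite flat $\Z_p$-algebra $R$ and a continuous representation:
$$
\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}:G_\Sigma\rightarrow\GL_2(R),
$$
subject to the following conditions:
\begin{enumerate}
\item every specialization of $\rho$ along a $\Z_p$-algebra map $R\to\overline\Q_p$ is isomorphic to $\rho_f$ for an Eisenstein newform $f$ of level $S$;
\item there exists $\tau\in G_\Sigma$ with $\omega(\tau)\ne1$ and $\rho(\tau)=\diag(1,\chi(\tau))$;
\item the values of $c$ generate the unit ideal.
\end{enumerate}
\end{defn}

\begin{void}
Fix an Eisenstein family. Write $\fr m_R$ for the maximal ideal of $R$ and $k$ for its residue field. Let $\fr b\subset R$ be the ideal generated by the values of $b$. Since each $\rho_f$ is irreducible, $\fr b$ has finite index in $R$. In particular, it is a faithful $R$-module.

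Let $\fr a\subset R$ be a proper ideal of finite index such that $\tr\rho\equiv1+\chi\bmod\fr a$. The ideal $\fr m_R$ is an example. Consider the identities:
\begin{equation}
\label{eq-entries}
a(g)=\frac{\tr\rho(\tau g)-\chi(\tau)\tr\rho(g)}{1-\chi(\tau)},\qquad
a(gh)=a(g)a(h)+b(g)c(h).
\end{equation}
They imply $a\equiv1$ and $d\equiv\chi$ modulo $\fr a$, as well as $\fr b\subset\fr a$. (In the language of \cite[\S1.5]{BC}, $\fr b$ is the reducibility ideal.)
\end{void}

\begin{lem}
\label{lem-local-line}
For each $v\in\Sigma$, there exist $s_v\in\fr b$ and an unramified character $\delta_v:G_v\to R^\times$, trivial if $v\in S$, such that:
\begin{equation}
\label{eq-local-line}
a=\delta_v+s_vc,\qquad b=s_v(d-\delta_v)\qquad\text{on }G_v.
\end{equation}
\end{lem}
\begin{proof}
Choose $g_v\in G_v$ with $\omega(g_v)\ne1$. The characteristic polynomial of $\rho(g_v)$ has distinct roots $1$ and $\omega(g_v)$ in $k$. By Hensel's lemma, the module of row vectors $R^2$ is the direct sum of two eigenlines for $\rho(g_v)$. Let $\Lambda$ be the one whose eigenvalue reduces to $1$.

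Modulo $\fr b$, the vector $(1,0)$ is an eigenvector with eigenvalue $a(g_v)\in1+\fr m_R$. Thus $\Lambda$ is spanned by $(1,-s_v)$ for some $s_v\in\fr b$. In each specialization, $\Lambda$ is the line of linear forms defining the quotient of Lemma \ref{lem-ordinary}. Since $R$ embeds in the product of its specializations, we obtain:
$$
(1,-s_v)\rho(g)=\delta_v(g)(1,-s_v),\quad g\in G_v,
$$
for a character $\delta_v$ with the stated properties. This equality is \eqref{eq-local-line}.
\end{proof}

\begin{void}
\label{void-y}
Let us construct a homomorphism, compatible with enlarging $\fr a$:
\begin{equation}
\label{eq-y}
y_{\fr a}:K\rightarrow\fr b/\fr a\fr b.
\end{equation}
\end{void}

\begin{proof}[Construction]
The identity $b(gh)=a(g)b(h)+b(g)d(h)$ shows that $\beta:=\chi^{-1}b$ is a $1$-cocycle with values in $(\fr b/\fr a\fr b)(-1)$. By \eqref{eq-local-line}, we have $\delta_v\equiv1\bmod\fr a$, and hence $\beta=(1-\chi^{-1})s_v$ on $G_v$. We let $y_{\fr a}$ be the homomorphism represented by $(\beta,(-s_v))$, in the sense of \S\ref{void-represent}.
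\end{proof}

\begin{prop}
\label{prop-family}
The following statements hold:
\begin{enumerate}
\item the image of $y_{\fr a}$ generates $\fr b/\fr a\fr b$ as an $R$-module;
\item $\kappa:=c\bmod\fr m_R$ is a $1$-cocycle in $k(1)$, whose class is a nonzero element of $\Sel_S\otimes k$;
\item if $p\nmid h_S$, then $y_{\fr m_R}\langle\kappa,u\rangle=0$ for all $u\in U_S$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\omega(\tau)\ne1$, a coboundary with values in $A(\pm1)$ which vanishes at $\tau$ is zero, for any finite abelian $p$-group $A$.

For (1), let $A$ be the quotient of $\fr b/\fr a\fr b$ by the submodule generated by the image of $y_{\fr a}$. The image of $\beta$ in $A(-1)$ is a coboundary vanishing at $\tau$, so it is zero. The values of $b$ generate $\fr b$, so $A=0$.

For (2), the cocycle condition follows from $c(gh)=c(g)a(h)+d(g)c(h)$. The cocycle $\kappa$ is nonzero and vanishes at $\tau$, so its class in $\Sel_\Sigma\otimes k$ is nonzero. Let $v\mid p$ and let $\lambda:k\to\F_p$ be a linear form. The extension of $\Z/p$ by $\mu_p$ defined by $\lambda\circ\kappa$ is a subquotient of the $G_v$-module $R^2$. It thus comes from a finite flat extension of $\Z/p$ by $\mu_p$ over $\cO_v$. Its Kummer class lies in $H^1_{\mathrm{fppf}}(\cO_v,\mu_p)=\cO_v^\times\otimes\F_p$, so $\ord_v$ vanishes on it.

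For (3), note that $a\bmod\fr b$ is a character of $G_\Sigma$ of $p$-power order. By \eqref{eq-local-line}, it agrees with $\delta_v$ on $G_v$ for every $v\in\Sigma$. Hence it factors through $\Cl(\cO_S)$ and is trivial. Thus $a-1$ and $\delta_v-1$ take values in $\fr b$.

Let $\lambda:\fr b/\fr m_R\fr b\to k$ be a $k$-linear form and put $\alpha:=\lambda(1-a)$. Since $\fr b^2\subset\fr m_R\fr b$, the second identity in \eqref{eq-entries} yields:
$$
\partial\alpha(g,h)=\lambda(b(g))\kappa(h)=(\lambda\beta\cup\kappa)(g,h).
$$
We may therefore apply Lemma \ref{lem-reciprocity} to $\lambda\circ y_{\fr m_R}$ and $\kappa$. The local homomorphisms are:
$$
\gamma_v=\lambda(-s_vc+a-1)=\lambda(\delta_v-1).
$$
They vanish for $v\in S$ and are unramified for $v\mid p$. By Remark \ref{rem-unramified}, the right-hand side of \eqref{eq-reciprocity} is zero for $x=u\in U_S$. Since $\lambda$ is arbitrary, (3) follows.
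\end{proof}

\begin{cor}
\label{cor-necessity}
Suppose that an Eisenstein newform of level $S$ exists. Then $K\ne0$. If furthermore $p\nmid h_S$ and $K$ is cyclic, then \eqref{eq-pairing} has a nonzero radical.
\end{cor}
\begin{proof}
Realize $\rho_f$ over a finite extension of $\Q_p$ with valuation ring $R$, in a basis where a complex conjugation $\tau$ acts by $\diag(1,-1)$. The values of $c$ generate a nonzero fractional ideal, by compactness and irreducibility. We rescale a basis vector so that this ideal is $R$. Then \eqref{eq-entries} shows that all entries lie in $R$, so we have an Eisenstein family.

Here $\fr b/\fr m_R\fr b$ is a line over $k$. By Proposition \ref{prop-family}(1), $K\otimes k$ surjects onto it, so $K\ne0$. If $K$ is cyclic, this surjection is an isomorphism. If moreover $p\nmid h_S$, parts (2) and (3) show that $\kappa$ is a nonzero element of the radical of $U_S\otimes k$.
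\end{proof}

\section{Quaternion algebras}
\label{sec-quaternion}

We now draw consequences from the absence of Eisenstein newforms of level $S$. When $n+|S|$ is even, the mass formula forces $K=0$. We recall this argument of Martin \cite{Mar} in \S\ref{sect-definite}, since its ingredients are needed afterwards. The rest of the section concerns odd $n+|S|$, and its main result is Proposition \ref{prop-unit}.

\begin{void}
\label{void-hecke}
Let $\T$ be the polynomial ring over $\Z$ on the Hecke operators $T_\ell$, for $\ell$ outside a finite set containing $\Sigma$ (and, later, an auxiliary prime $q$). Define $\theta:\T\to\Z$ by $T_\ell\mapsto1+\Nm\ell$, and let $\fr m:=\theta^{-1}(p\Z)$. If $\T$ acts on a finitely generated $\Z_p$-module $M$, then the localization $M_{\fr m}$ is a direct summand of $M$.

Let $C$ be the narrow class group of $F$ modulo squares, and let $F'/F$ be its class field. We let $T_\ell$ act on $\Z^C$ by $1+\Nm\ell$ times the translation by $\ell$.

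Then $(\Z_p^C)_{\fr m}$ consists of the constant functions. Indeed, let $\psi$ be a nontrivial character of $C$. Multiplying by inertia at $p$ if necessary, we find $g\in G_F$ with $\psi(g)=-1$ and $\omega(g)\ne-1$. Hence $\psi(\ell)(1+\Nm\ell)\not\equiv1+\Nm\ell$ for infinitely many $\ell$.
\end{void}

\subsection{The definite case}
\label{sect-definite}

\begin{void}
\label{void-mass}
Suppose that $n+|S|$ is even. Let $D$ be the quaternion algebra ramified at $S$ and all real places, with a maximal order $\cO_D$. Consider the finite set:
$$
Y_S:=D^\times\backslash\widehat D^\times/\widehat F^\times\widehat\cO_D^\times.
$$
Each $x\in Y_S$ has a finite stabilizer in $D^\times/F^\times$, whose order we denote by $w_x$. A prime $r$ dividing $w_x$ satisfies $[F(\mu_r):F]\le2$. Thus $r\le2n+1$ and $r\ne p$.

Eichler's mass formula \cite[Chapter 26]{Vo1} reads:
\begin{equation}
\label{eq-mass}
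\sum_{x\in Y_S}\frac1{w_x}=2^{1-n}|\zeta_F(-1)|\prod_{v\in S}(\Nm v-1).
\end{equation}
The reduced norm defines a surjection $Y_S\to C$, whose fibers have equal mass by the invariance of Haar measure. Hence the total mass, and the mass of each fiber, belong to $m\Z_p^\times$.
\end{void}

\begin{prop}
\label{prop-definite}
If $n+|S|$ is even and $K\ne0$, then an Eisenstein newform of level $S$ exists.
\end{prop}
\begin{proof}
The module $M$ of functions $Y_S\to\Z_p$ carries the perfect pairing $\sum_x\phi(x)\phi'(x)/w_x$, for which $\T$ is self-adjoint. The pairing is therefore perfect on $M_{\fr m}$.

By the Jacquet--Langlands correspondence, the eigensystems in $M$ are those of $\Z_p^C$ and those of the newforms of level $S$. If no newform is Eisenstein, then $M_{\fr m}$ is spanned by the constant function $1$. Its self-pairing \eqref{eq-mass} must be a unit, so $m=1$.
\end{proof}

\subsection{Shimura curves}

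\begin{void}
\label{void-auxiliary}
For the remainder of this section, we assume that $n+|S|$ is odd and $K\ne0$. In particular, $F\ne\Q$.

We call a prime $q\notin S$ \emph{auxiliary} if it is admissible, splits completely in $F'$, and has residue characteristic $>2n+1$. Fix such a prime, and write $L$ for the completed maximal unramified extension of $F_q$.
\end{void}

\begin{void}
Let $D$ now denote the quaternion algebra ramified at $S$ and all real places but one. Let $X$ be the smooth projective curve over $F$ which is the canonical model of:
$$
D^\times\backslash(\mathbb C-\mathbb R)\times\widehat D^\times/\widehat F^\times\widehat\cO_D^\times.
$$
Replacing $\cO_D$ by an Eichler order of level $q$ defines a curve $X_0$, with degeneracy maps $\pi_1,\pi_2:X_0\to X$. The geometric components of both curves are indexed by $C$. Since $q$ is trivial in $C$, the maps $\pi_1$ and $\pi_2$ agree on the set of components.

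The ring $\T$ acts on the Picard groups of both curves, by self-transpose correspondences defined over $F$. It commutes with $\pi_1^*$, $\pi_2^*$, and the degree map to $\Z^C$. Writing $\Jac$ for $\Pic^0$, we have Hecke equivariant decompositions \cite{Ca2}:
\begin{align}
\label{eq-tate-X}
T_p\Jac(X)\otimes\overline\Q_p&\cong\bigoplus_{f\text{ of level }S}\rho_f,\\
\label{eq-tate-X0}
T_p\Jac(X_0)\otimes\overline\Q_p&\cong\bigoplus_{f\text{ of level }S}\rho_f^{\oplus2}\oplus\bigoplus_{f\text{ of level }S\cup\{q\}}\rho_f.
\end{align}
\end{void}

\begin{void}\emph{The Hodge class.}
\label{void-hodge}
There is a line bundle $\mathcal L$ on $X$ with the same positive degree on all geometric components and with $\pi_1^*\mathcal L\cong\pi_2^*\mathcal L$, see \cite[\S4.1]{Zh}. Namely, one takes a sufficiently divisible multiple of the orbifold canonical class of $X$. By the Riemann--Hurwitz formula, both pullbacks of this class equal the orbifold canonical class of $X_0$.
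\end{void}

\begin{void}\emph{Reduction at $q$.}
\label{void-model}
Over $\cO_L$, the curve $X$ has a smooth projective model and $X_0$ has a semistable one. The maps $\pi_1,\pi_2$ extend to finite maps between them. For each $i\in C$, the corresponding component of the model of $X_0$ has the following description:
\begin{enumerate}
\item its special fiber is the union of two smooth connected curves $Z_i$, $Z_i'$;
\item the degrees of $\pi_1$ on $(Z_i,Z_i')$ are $(1,\Nm q)$, and those of $\pi_2$ are $(\Nm q,1)$;
\item the points of $Z_i\cap Z_i'$ are indexed by a fiber of $Y_{S\cup\{q\}}\to C$, and the singularity at $x$ has equation $uv=\varpi^{w_x}$, for $\varpi$ a uniformizer of $L$.
\end{enumerate}

With a sufficiently small level structure away from $q$, this description is due to Carayol \cite{Ca1} and Jarvis \cite[\S10]{Ja}, and all nodes have thickness one. Our curves are quotients of those by a finite group. The stabilizer of a node above $x$ has order $w_x$, which is invertible in $\cO_L$, and preserves the two branches. This gives the thickness in (3), see \cite[Proposition 10.3.48]{Liu}.

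Denote by $\Phi$ the $p$-primary part of the component group of the N\'eron model of $\Jac(X_0)$ over $\cO_L$. Specialization defines a $\T$-linear map:
\begin{equation}
\label{eq-specialization}
\Pic(X_L)\xrightarrow{\pi_1^*-\pi_2^*}\Jac(X_0)(L)\rightarrow\Phi.
\end{equation}
\end{void}

\begin{lem}
\label{lem-component}
The map \eqref{eq-specialization} factors through the degree and induces an isomorphism of $\T$-modules $(\Z/m)^C\cong\Phi$. In particular, $\Phi_{\fr m}$ is cyclic of order $m$, generated by the image of any class of degree one on every component.
\end{lem}
\begin{proof}
We work over the component indexed by $i\in C$. A regular model is obtained by replacing each node $x$ with a chain of $w_x-1$ rational curves. By Raynaud's theorem \cite[\S9.6]{BLR}, the component group is the group of multidegrees of total degree zero, modulo the image of the intersection matrix. A line bundle specializes to its multidegree.

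The intersection matrix of the chain at $x$ has determinant $\pm w_x$, which is a unit in $\Z_p$. Eliminating these blocks leaves the matrix:
$$
\begin{pmatrix}-\mu&\mu\\\mu&-\mu\end{pmatrix},\qquad\mu:=\sum_{x\in Z_i\cap Z_i'}\frac1{w_x}.
$$
By \S\ref{void-mass}, $\mu\in m\Z_p^\times$. Hence the $p$-part of the component group is $\Z/m$, generated by the multidegree which is $(1,-1)$ on $(Z_i,Z_i')$ and zero on the chains.

A line bundle $\xi$ of degree $j$ on the $i$th component of $X_L$ extends to the smooth model. Then $\pi_1^*\xi-\pi_2^*\xi$ has $j(1-\Nm q)$ times the above multidegree, and $1-\Nm q$ is a unit in $\Z_p$. Finally, $\Pic(X_L)\to\Z^C$ is surjective, since every component has an $L$-point by Hensel's lemma. The assertion on $\Phi_{\fr m}$ follows from \S\ref{void-hecke}.
\end{proof}

\subsection{A rational torsion point}

\begin{void}
\label{void-no-form}
From now on, we also assume that \emph{there is no Eisenstein newform of level $S$}. Set:
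$$
V:=(T_p\Jac(X_0))_{\fr m},\qquad W:=V\otimes\Q_p/\Z_p\subset\Jac(X_0)(\overline F).
$$
By \eqref{eq-tate-X0}, only Eisenstein newforms of level $S\cup\{q\}$ contribute to $V$, each of them once. By Lemma \ref{lem-ordinary}, each restricts to $G_q$ as a ramified extension of $1$ by $\chi$.
\end{void}

\begin{prop}
\label{prop-torsion}
There holds $W^{G_F}=W^{G_q}$. This group is cyclic of order $m$, and $\T$ acts on it through $\theta$.
\end{prop}
\begin{proof}
The kernel of the specialization map $W^{I_q}\to\Phi_{\fr m}$ comes from the identity component of the N\'eron model, so it is divisible. It is thus contained in $V^{I_q}\otimes\Q_p/\Z_p$, on which Frobenius acts by $\Nm q\not\equiv1$. Hence $W^{G_q}$ injects into $\Phi_{\fr m}$. By Lemma \ref{lem-component}, it suffices to find an element of $W^{G_F}$ which generates $\Phi_{\fr m}$ and on which $\T$ acts through $\theta$.

Our assumption and \eqref{eq-tate-X} show that $\fr m$ is not in the support of $H_1(X(\mathbb C),\Z)$. Thus some $t\in\T-\fr m$ annihilates $\Jac(X)$. Consequently, for a class $\xi_0\in\Pic(X_{\overline F})$, the class $t\xi_0$ depends only on the degree of $\xi_0$ in $\Z^C$.

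Take $\xi_0$ of degree one on every component, and put $\xi:=t\xi_0$. The class $\xi$ is fixed by $G_F$, and $\T$ acts on it through $\theta$, because the same holds for the degree of $\xi_0$. Define:
$$
P:=\pi_1^*\xi-\pi_2^*\xi\in\Jac(X_0)(F).
$$

If $j>0$ is the degree of $\mathcal L$ on each component, then $j\xi=t\mathcal L$. By \S\ref{void-hodge}, we obtain:
$$
jP=t(\pi_1^*\mathcal L-\pi_2^*\mathcal L)=0.
$$
Thus $P$ is a torsion point, and its $p$-primary component lies in $W^{G_F}$. To find its specialization, we may replace $\xi_0$ by a class of the same degree in $\Pic(X_L)$. Lemma \ref{lem-component} then shows that $P$ specializes to $\theta(t)$ times a generator of $\Phi_{\fr m}$. We conclude because $p\nmid\theta(t)$.
\end{proof}

\subsection{The element $x_q$}

\begin{void}
\label{void-construct-family}
We shall construct an Eisenstein family $(R,\rho)$ of level $S\cup\{q\}$, together with an ideal $\fr a\subset R$, such that:
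\begin{enumerate}
\item $R/\fr a=\Z/m$ and $\tr\rho\equiv1+\chi\bmod\fr a$;
\item $c(\sigma)=1$ for some $\sigma\in I_q$.
\end{enumerate}
\end{void}

\begin{proof}[Construction]
Let $T$ be the image of $\T\otimes\Z_p$ in the endomorphisms of $V$, which is nonzero by Proposition \ref{prop-torsion}. Then $E:=T[1/p]$ is a product of fields and $V[1/p]$ is free of rank two over it. The traces of the Galois action lie in $T$, by Chebotarev's theorem.

Let $\tau\in G_q$ be a Frobenius lift, and let $\sigma\in I_q$ map to a generator of the maximal pro-$p$ quotient of $I_q$. These elements topologically generate the image of $G_q$. We have $V=V_1\oplus V_2$, where $\tau$ acts by $1$ on $V_1$ and by $\Nm q$ on $V_2$. The operator $\sigma-1$ kills $V_2$ and induces an isomorphism $V_1[1/p]\cong V_2[1/p]$.

Choose a generator $e_1$ of the $E$-module $V_1[1/p]$ and put $e_2:=(\sigma-1)e_1$. In this basis, the Galois action $\rho$ satisfies:
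$$
\rho(\tau)=\begin{pmatrix}1&0\\0&\chi(\tau)\end{pmatrix},\qquad
\rho(\sigma)=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
Write $V_i=M_ie_i$, so $M_1\subset M_2$ are $T$-stable lattices in $E$. The two matrices show that:
$$
W^{G_q}=(M_2/M_1)e_1.
$$

By Proposition \ref{prop-torsion}, this group is fixed by all of $G_F$. Hence $(g-1)M_2e_1\subset V$ for each $g\in G_F$. Looking at the second coordinate, we find $c(g)M_2\subset M_2$. In other words, $c$ takes values in the order:
$$
\widetilde R:=\{r\in E\mid rM_2\subset M_2\}\supset T.
$$
By \eqref{eq-entries}, the entries $a(g)$, $d(g)$, and $b(g)=a(g\sigma)-a(g)$ lie in $T$. Thus $\rho$ takes values in $\GL_2(\widetilde R)$.

Next, we show that $\widetilde R$ also preserves $M_1$. The Hecke operators are self-adjoint for the Weil pairing. This pairing is therefore perfect on $V$, and all elements of $E$ are self-adjoint for it. Since $\tau$ multiplies it by $\Nm q$, both $V_1$ and $V_2$ are isotropic. They are thus dual lattices, so an element of $E$ preserving one preserves the other.

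Consequently, $\widetilde R$ acts on the cyclic group $M_2/M_1$ of order $m$. This action defines a ring homomorphism $\widetilde R\to\Z/m$ sending $T_\ell$ to $1+\Nm\ell$. It factors through one local factor $R$ of $\widetilde R$. We project $\rho$ to $R$ and let $\fr a$ be the kernel of $R\to\Z/m$. The congruence in (1) holds on Frobenius elements, hence everywhere. The remaining conditions, including those of Definition \ref{defn-family}, are clear from the construction.
\end{proof}

\begin{prop}
\label{prop-unit}
Suppose that $n+|S|$ is odd, $K\ne0$, and there is no Eisenstein newform of level $S$. Then for every auxiliary prime $q$, there exists $x_q\in\Sel_{S\cup\{q\}}$ with $\ord_q(x_q)=1$ in $\F_p$.

If $p\nmid h_S$, then $x_q$ lies in $U_{S\cup\{q\}}$ and can be chosen so that:
$$
\langle x_q,u\rangle=0\text{ in }K/p,\quad\text{for all }u\in U_S.
$$
\end{prop}
\begin{proof}
We apply Proposition \ref{prop-family} to the family of \S\ref{void-construct-family}, whose residue field is $\F_p$. Since $\kappa(\sigma)=1$, the class of $\kappa$ in $\Sel_{S\cup\{q\}}$ is ramified at $q$, so $\ord_q$ does not vanish on it. We let $x_q$ be the appropriate multiple of this class.

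We claim that $y_{\fr a}:K\to\fr b/\fr a\fr b$ is bijective. It is surjective by Proposition \ref{prop-family}(1), as $R/\fr a=\Z/m$. On the other hand, $\fr b$ is a faithful $R$-module, so its Fitting ideal is zero. The Fitting ideal of $\fr b/\fr a\fr b$ over $\Z/m$ is then also zero. The latter is generated by the order of $\fr b/\fr a\fr b$, which is therefore divisible by $m=|K|$. This proves the claim.

Since $\fr m_R=(p,\fr a)$, it follows that $y_{\fr m_R}$ is injective on $K/p$. If $p\nmid h_S$, then $p\nmid h_{S\cup\{q\}}$, and we conclude by \eqref{eq-selmer-units} and Proposition \ref{prop-family}(3).
\end{proof}

\section{The criterion and its consequences}

We first assemble the proof of Theorem \ref{thmx-main}. We then deduce the statements announced in the introduction, ending with an explicit field.

\subsection{Proof of Theorem \ref{thmx-main}}

\begin{void}
Recall that $p$ divides $\zeta_F(-1)$ if and only if $K\ne0$. The ``only if'' direction is Corollary \ref{cor-necessity}.

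For the converse, suppose that $K\ne0$ and that there is no Eisenstein newform of level $S$. We must show that conditions (1)--(3) all fail. By Proposition \ref{prop-definite}, $n+|S|$ is odd, so Proposition \ref{prop-unit} applies.
\end{void}

\begin{void}\emph{The class number.}
The existence of $x_q$ shows that the class of every auxiliary prime $q$ is divisible by $p$ in $\Cl(\cO_S)$.

Suppose that $p\mid h_S$. Class field theory gives a surjection $\psi:G_F\to\F_p$ factoring through $\Cl(\cO_S)$. It vanishes on the Frobenius elements of all auxiliary primes. Choose $\tau$ in an inertia group above $p$ with $\omega(\tau)\ne\pm1$, and let $H$ be the subgroup fixing $F'(\mu_p)$. Almost all primes with Frobenius in $H\tau$ are auxiliary, so $\psi$ vanishes on $H\tau$, and thus on $H$. This is impossible since $H$ has index prime to $p$. Hence $p\nmid h_S$.
\end{void}

\begin{void}\emph{The pairing.}
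Suppose that the map \eqref{eq-contraction} has a nonzero element $z$ in its kernel. For an auxiliary prime $q$, we may compute $z(q)$ using $x=x_q$, and Proposition \ref{prop-unit} gives $z(q)=0$. This contradicts Proposition \ref{prop-chebotarev}.

Thus \eqref{eq-contraction} is injective. We have $U_S\ne0$ because $F\ne\Q$. Comparing dimensions, we see that $\Hom(K,\F_p)$ is a line, so $K$ is cyclic. The injectivity of \eqref{eq-contraction} now says that \eqref{eq-pairing} has no radical. This completes the proof. \qed
\end{void}

\subsection{Galois fields and level raising}

\begin{cor}
\label{cor-galois}
Suppose that $F$ is Galois over $\Q$ and $p\nmid n$. Then an Eisenstein newform of level one exists if and only if $p$ divides $\zeta_F(-1)$.
\end{cor}
\begin{proof}
Put $\Gamma:=\Gal(F/\Q)$. Suppose that $K\ne0$ and that no such newform exists. By Theorem \ref{thmx-main}, $K/p$ is a character $\eta$ of $\Gamma$, and \eqref{eq-pairing} gives an isomorphism $U_\emptyset\cong U_\emptyset^*\otimes\eta$.

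By Dirichlet's unit theorem, $U_\emptyset$ is the complement of the trivial representation in $\F_p[\Gamma]$. Hence $U_\emptyset^*\otimes\eta$ is the complement of $\eta$, which forces $\eta=1$. It follows that $K^\Gamma\ne0$. However, multiplication by $n$ on $K^\Gamma$ factors through the transfer to $K_2(\Z)\otimes\Z_p=0$, a contradiction.
\end{proof}

\begin{cor}
\label{cor-raising}
Suppose that $p\nmid h_S$, that $K$ is cyclic and nonzero, and that the radical of \eqref{eq-pairing} is a line. Then an Eisenstein newform of level $S$ exists. The admissible primes $q$ for which one of level $S\cup\{q\}$ exists have relative density $1/p$.
\end{cor}
\begin{proof}
The first assertion is a case of Theorem \ref{thmx-main}. Let $u$ span the radical, let $y$ span $\Hom(K,\F_p)$, and put $z:=y\otimes u$. With $x$ as in \S\ref{void-z}, we have $U_{S\cup\{q\}}=U_S\oplus\F_px$. The pairing on this space is degenerate if and only if $\langle u,x\rangle=0$, that is, $z(q)=0$. We conclude by Theorem \ref{thmx-main} and Proposition \ref{prop-chebotarev}, the latter applied to the trivial extension of $F$.
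\end{proof}

\begin{rem}
The hypothesis on the radical is automatic when $F$ is real quadratic and $S=\emptyset$, since $U_\emptyset$ is then a line.
\end{rem}

\subsection{The cubic field of discriminant $473$}

\begin{void}
\label{void-473}
Let $F=\Q(x)$ with $x^3-5x-1=0$. This polynomial has squarefree discriminant $473=11\cdot43$. Thus $\cO_F=\Z[x]$, the field is not Galois, and $p=5$ satisfies \eqref{eq-hyp}.

Consider the group of elements of norm one in a maximal order of the quaternion algebra ramified at two real places only. Modulo $\pm1$, it is a cocompact Fuchsian group. Its elliptic points have order $2$ or $3$, since $F$ contains no abelian subfield other than $\Q$. Denote their numbers by $\nu_2,\nu_3$, and the genus by $g$. The volume formula \cite[Chapter 39]{Vo1} gives:
\begin{equation}
\label{eq-area}
\tfrac12|\zeta_F(-1)|=2g-2+\tfrac12\nu_2+\tfrac23\nu_3.
\end{equation}
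In particular, $3\zeta_F(-1)$ is an integer.

The functional equation reads $\zeta_F(-1)=-473^{3/2}(2\pi^2)^{-3}\zeta_F(2)$. The primes above $2,3,5$ have norms $8,3,9,5,25$. The Euler factor at any other rational prime $r$ lies between $1$ and $(1-r^{-2})^{-3}$. These bounds yield $1.6<|\zeta_F(-1)|<1.9$, so:
$$
\zeta_F(-1)=-5/3.
$$

Now \eqref{eq-area} has no solution with $g\ge1$, so $g=0$. (Shimura curves of small genus are tabulated in \cite{Vo2}.) Every geometric component of $X$ is a quotient of such a curve. By \eqref{eq-tate-X}, there is no newform of level one over $F$, although $5$ divides $\zeta_F(-1)$.
\end{void}

\begin{cor}
\label{cor-473}
The $5$-primary part of $K_2(\Z[x])$, which has order $5$, is generated by the symbol $\{x,x+2\}$.
\end{cor}
\begin{proof}
By Theorem \ref{thmx-main} and \S\ref{void-473}, the pairing on the plane $U_\emptyset$ is perfect. It suffices to check that the units $x$ and $x+2$ are independent modulo fifth powers.

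Modulo the prime $(11,x-3)$, the unit $x$ is not a fifth power, whereas $x(x+2)^3\equiv1$. Modulo the prime $(101,x+5)$, we have $x(x+2)^3\equiv34$. This is not a fifth power, because $34^{20}\equiv95\bmod101$.
\end{proof}

\begin{rem}
One can check by hand that this symbol is killed by $5$, up to $2$-primary torsion. Put $u=x+2$ and $w=x+1$. The relations $w-x=1$ and $u-w=1$ show that $\{x,w\}$ and $\{u,w\}$ are $2$-torsion. The Steinberg relation attached to the identity:
$$
\frac{x^2}{u}-\frac{w^2}{xu^2}=1
$$
then becomes $5\{x,u\}=0$. The content of Corollary \ref{cor-473} is that the symbol itself does not vanish in the $5$-primary part.
\end{rem}

\end{document}
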